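\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\BPP}{\mathsf{BPP}}
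\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Hist}{\mathrm{Hist}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title{Three Messages and Three Queries Suffice for\\ Quantum Interactive Oracle Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a quantum interactive oracle proof (qIOP) the verifier may store and hand back the qubits that the prover sends, but may inspect only a few of them. Sun and Vidick gave a qIOP for $\QMA$ with polylogarithmically many rounds and queries, based on quantum locally testable codes. They noted that good codes of this kind, which have since been constructed, make both parameters constant.

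We show that three messages and three queries are enough, and that such qIOPs capture exactly $\PSPACE$. The verifier's challenge is a single public coin. It measures at most one qubit, and completeness is perfect. For problems in $\QMA$ the honest prover is efficient. Two queries suffice if perfect completeness is dropped. For a public-coin verifier that measures one qubit, three messages, one coin and two queries are each optimal unless $\PSPACE=\AM$. If the qubits to be handed back must be fixed in advance, as in the protocol of Sun and Vidick, we obtain the same power with five messages. Our protocols work with any explicit CSS code of linear distance and do not need it to be locally testable.
\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}
\newpage

\section{Introduction}

Proofs of $\NP$ statements can be written so that reading three bits exposes a false claim with constant probability. The quantum PCP conjecture~\cite{AAV13} asks whether a constant number of qubits can do the same for $\QMA$, and it is open. Sun and Vidick~\cite{SV26a} proposed a relaxation modeled on classical interactive oracle proofs~\cite{BCS16}. In a \emph{quantum interactive oracle proof} (qIOP) the verifier interacts with the prover. Storing the prover's qubits and handing them back is free, while each qubit or bit that the verifier inspects counts as a query.

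In~\cite{SV26b} the same authors showed that $\QMA$ has qIOPs with polynomial communication, an efficient honest prover, and polylogarithmically many rounds and queries. They asked how the power of the model depends on the restrictions placed on the verifier. We show that one round of challenge and response, with one measured qubit, already gives the full power of quantum interactive proofs.

\subsection{Results}

The verifiers in this paper are classical polynomial-time machines with a passive quantum memory. They can hand a stored qubit back, or measure it in the $X$ or $Z$ basis, and they perform no other quantum operation. Section~\ref{sec:model} gives the definition.

\begin{theorem}[Main result, informal]\label{thm:intro}
A problem has a qIOP with three messages and three queries if and only if it is in $\PSPACE$. The qIOP can be taken to have polynomial communication, perfect completeness, soundness $1-\Omega(1)$, and the following form.
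\begin{enumerate}
\item The prover sends a quantum state.
\item The verifier sends one random bit, and hands back a set of qubits determined by that bit.
\item The prover sends a classical string.
\end{enumerate}
The verifier then either reads three bits of the string, or measures one qubit and compares the outcome with one bit of the string. For problems in $\QMA$, the honest prover runs in quantum polynomial time given polynomially many copies of a witness.
\end{theorem}

Here the qubits that are handed back depend on the coin. The general model of~\cite{SV26a} permits this. The protocol of~\cite{SV26b} obeys a stricter rule, a \emph{fixed schedule}, under which the qubits handed back in each round are chosen before the protocol starts. One more round lets us obey this rule as well.

\begin{theorem}[Fixed schedule, informal]\label{thm:intro-fixed}
Every problem in $\PSPACE$ has a five-message qIOP with a fixed schedule, polynomial communication, perfect completeness, soundness $1-\Omega(1)$ and three queries, at most one of which is to a qubit. For problems in $\QMA$ the honest prover is efficient.
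\end{theorem}

In the (communication, queries, rounds) notation of~\cite{SV26b}, Theorem~\ref{thm:intro-fixed} replaces $(\poly,\polylog,\polylog)$ for $\QMA$ by $(\poly,3,2)$ for $\PSPACE$. In both theorems, two queries suffice for a constant gap between completeness and soundness. Also, $O(\log(1/s))$ queries give perfect completeness and soundness $s$, with no additional messages. The formal statement is Theorem~\ref{thm:main}.

These parameters are the best possible in the following sense (Proposition~\ref{prop:lower}). Public-coin qIOPs with three messages and one query exist only for problems in $\BPP$. A public-coin verifier that measures one qubit is confined to $\AM$ if it has fewer than three messages, or has three messages but sends no coin.

\subsection{Proof ideas}

\subsubsection{Constraints in two bases}

We start with $\QMA$. Like~\cite{SV26b}, we reduce to the task of checking that a state satisfies one efficiently computable predicate when measured in the $Z$ basis, and another when measured in the $X$ basis. We also follow that paper in encoding the state with a CSS code, and in having the prover certify the predicate with a PCP of proximity (PCPP). To write the PCPP the prover has to learn the whole measurement outcome. The problem is to let him learn it without letting him change it. In~\cite{SV26b} this is done by handing back one correctable block at a time, and running a local test of the code along the way.

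\subsubsection{Sharing a measurement outcome with the prover}

Once the basis is fixed, the outcome is classical information, so both parties can hold a copy of it. Consider the $2\times2$ Bacon--Shor code~\cite{Bac06}. Either row determines the logical $Z$ value, and either column determines the logical $X$ value. A verifier who wants the $Z$ value can keep one row and hand back the other. For the $X$ value it does the same with columns. In both cases the prover learns the value, and the verifier's copy is out of his reach.

We encode each qubit of the CSS codeword in a five-qubit variant of this code. The variant lets the prover predict the outcome of each \emph{individual} qubit that the verifier keeps. The prover announces all these outcomes, and the verifier checks one of them.

\subsubsection{Why local testability is not needed}

The verifier never tests that it holds a codeword. Any state of the physical qubits defines a logical state, by minimum-weight decoding in each basis. The spot check shows that the announced string is close to the true outcome. The PCPP shows that it is close to a string that satisfies the parity checks and the predicate. Hence the decoded outcome satisfies the predicate. The parity checks may have any weight, because they appear only inside the PCPP statement. The decoder may be inefficient, because it appears only in the analysis.

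\subsubsection{From $\QMA$ to $\PSPACE$}

We add one unencoded qubit $\sC$, whose outcome the prover must also predict. The $X$ outcome $b$ of this qubit selects which of two $X$-basis predicates has to hold. The prover therefore supplies two states $\phi_0,\phi_1$ in superposition. To predict the $Z$ outcome of $\sC$ he must make these two branches interfere. But in that case the verifier holds the $Z$ outcome of the logical state, so interference requires $\phi_0$ and $\phi_1$ to have the same $Z$-basis distribution.

We can thus verify that two states, subject to different constraints, agree up to phases. This turns out to be $\PSPACE$-hard. Take $\phi_0,\phi_1$ to be history states, with the even steps checked in $\phi_0$ and the odd steps checked in $\phi_1$. Together they certify a computation in which the prover may apply arbitrary phases between steps. Each step will be the two-qubit Grover diffusion $Q$. Applied once to $\ket{00}$, it produces two fair coins. Applied twice, with suitable signs in between, it produces any two bits the prover likes. So we can run a classical interactive proof with polynomially many rounds. A minimax argument and a Chernoff bound then amplify the gap to a constant.

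\subsubsection{Protocol summary}

The first message consists of the qubit $\sC$, three blocks $\sA,\sB_X,\sB_Z$, and an auxiliary register $\sE$. The verifier picks $W\in\{X,Z\}$, keeps $\sC\sA\sB_W$, and hands back the rest. The prover measures what he receives in basis $W$. He replies with predictions for all the qubits that were kept, and a PCPP showing that the predictions are valid. The verifier checks either one prediction or one clause of the PCPP.

\subsection{Related work}

The closest work is~\cite{SV26b}, which uses the quantum locally testable codes of~\cite{DLV24}. Its authors point out that asymptotically good codes would give a constant number of rounds and queries. Such codes were constructed recently~\cite{GJ26}; see also~\cite{CHLT26} and the conditional construction in~\cite{BLN26}. That route gives a qIOP for $\QMA$ whose number of rounds is proportional to the inverse of the relative decoding radius, and whose number of queries depends on the soundness of the code. The earlier paper~\cite{SV26a} has two constant-query qIOPs for $\QMA$. In one the verifier operates on polynomially many private qubits, and in the other the communication is exponential. Chiesa and Hu~\cite{CH26} compile qIOPs into succinct arguments. They also discuss a variant of the model with queries in superposition, which we do not use.

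Classical interactive oracle proofs reach $\PSPACE$ with constantly many queries and polynomially many rounds~\cite{CFLS97}. With constantly many rounds they are confined to $\AM$~\cite{GS86,BM88}. For an unrestricted quantum verifier, three messages suffice for $\PSPACE$~\cite{Wat03,KW00}, even with a one-bit challenge~\cite{MW05}. Theorem~\ref{thm:intro} can be read as a PCP theorem for this last result. Liu~\cite{Liu26} recently showed that two messages suffice when the verifier sends halves of EPR pairs and processes the whole reply. His reduction, like ours, turns a classical interactive proof into an equality of distributions that include a round index.

Several of our tools are borrowed. The pair of clocks in Section~\ref{sec:clock}, one in each basis, adapts the construction of Ma and Natarajan~\cite{MN25}, which builds on Kitaev's history state~\cite{KSV02}. The identity that expresses Hadamard gates by diagonal ones is from~\cite{AA15}. Comparing two reduced states through interference is standard in quantum interactive proofs (see~\cite{VW16}), and the use of minimax to obtain a single distinguishing test follows~\cite{GW05}. The fixed-schedule protocol uses a two-out-of-three quantum secret sharing scheme in the sense of~\cite{CGL99}. Splitting a witness into shares of a small code appears, for several provers, in~\cite{FV15}. Perfect completeness with an efficient prover relies on the theorem of Grewal and Rudolph that $\QMA=\QMA_1$~\cite{GR26}; see also~\cite{LV26}.

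\subsection{Open problems}

Our results do not resolve the quantum PCP conjecture. They also leave open the question of~\cite{SV26b} whether quantum communication from the verifier to the prover can be removed: our verifier hands back a constant fraction of the proof. We do not know whether three messages suffice under a fixed schedule, or whether two queries are compatible with perfect completeness. We have not optimized the soundness constant or the degree of the polynomial communication.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the known results that we use, and Section~\ref{sec:model} defines the model. Section~\ref{sec:hard} reduces $\QMA$ and $\PSPACE$ to a problem with constraints in two bases. Section~\ref{sec:readout} explains how to read logical information from an arbitrary state. The two protocols are in Sections~\ref{sec:three} and~\ref{sec:five}. Section~\ref{sec:main} derives the main theorem and the lower bounds.

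\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

Complexity classes are classes of promise problems. Strings are vectors over $\F_2$. We write $|y|$ for the Hamming weight, $e_i$ for a unit vector, and $c^M$ for $M$ copies of a bit $c$. The majority bit of $y$ is $\maj(y)$, with ties resolved to $0$. Registers are set in sans serif.

The letter $W\in\{X,Z\}$ denotes a basis or the corresponding Pauli matrix, and $W'$ denotes the other one. We put $W(a)=\bigotimes_j W^{a_j}$ and $\ket{\hat x}=H^{\otimes k}\ket x$ for $x\in\F_2^k$. For $S\subseteq\F_2^k$, let
\[
\Pi_Z(S)=\sum_{z\in S}\proj z,\qquad \Pi_X(S)=\sum_{x\in S}\proj{\hat x}.
\]
A real function on $\F_2^k$ is identified with the corresponding diagonal matrix in the $Z$ basis. An \emph{observable} is a Hermitian unitary, and $\ev O$ is its expectation in the state under discussion. A \emph{$W$-sign operator} is an observable $F$ that is diagonal in basis $W$. Its eigenvalue on the basis vector labeled $y$ is written $F(y)$.

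\begin{fact}\label{fact:obs}
\begin{enumerate}
\item[(a)] Let $\bar X_i,\bar Z_i$, $i\in[k]$, be observables such that $\bar X_i$ anticommutes with $\bar Z_i$ and all other pairs commute. Then the space factors as $(\mathbb C^2)^{\otimes k}\otimes\mathcal H'$, with $\bar X_i,\bar Z_i$ the Pauli matrices on the $i$th qubit.
\item[(b)] If two observables $O,O'$ anticommute, then $\ev O+\ev{O'}\le\sqrt2$ in every state.
\end{enumerate}
\end{fact}

Part (a) is standard, and (b) holds because $(O+O')^2=2I$.

\subsection{Quantum CSS codes}

A CSS code of length $M$ is given by binary matrices $H_X,H_Z$ with $M$ columns and $H_XH_Z^T=0$. If it has $k$ logical qubits, Gaussian elimination gives matrices $K_X,K_Z\in\F_2^{k\times M}$ with
\[
K_XH_Z^T=0,\qquad K_ZH_X^T=0,\qquad K_XK_Z^T=I.
\]
Its distance $d\le M$ is the least weight of a vector that, for some $W$, lies in $\ker H_W$ but not in the row space of $H_{W'}$. In particular,
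\begin{equation}\label{eq:dist}
H_Wy=0\ \text{ and }\ |y|<d\quad\Longrightarrow\quad K_Wy=0 .
\end{equation}
The encoding isometry $\Enc$ maps $\ket z$ to the uniform superposition of the strings $K_X^Tz+h$, with $h$ in the row space of $H_X$. Measuring $\Enc\,\phi$ in basis $W$ gives a string $y\in\ker H_W$, and $K_Wy$ is distributed as the outcome of measuring $\phi$ in basis $W$.

\begin{theorem}[Good CSS codes, e.g.\ \cite{CLX01,LZ22}]\label{thm:codes}
There are a constant $\delta_0>0$ and a polynomial-time algorithm that, given $1^k$, outputs a CSS code with $k$ logical qubits, even length $M$, and distance $d\ge\delta_0M$.
\end{theorem}

To get exactly $k$ logical qubits, append the surplus rows of $K_Z$ to $H_Z$. To get even length, add a qubit fixed to $\ket0$. Neither step decreases the distance.

\subsection{PCPs of proximity}

\begin{theorem}[\cite{BGHSV06}]\label{thm:pcpp}
For every $\delta>0$ there are $\kappa\in(0,1]$ and a polynomial-time algorithm that maps a Boolean circuit with $m$ inputs to a 3CNF formula $\Phi(w,\pi)$ with the following properties.
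\begin{itemize}
\item If the circuit accepts $w$, then a string $\pi$ such that $(w,\pi)$ satisfies $\Phi$ can be computed in polynomial time.
\item If no accepted input is within Hamming distance $\delta m$ of $w$, then for every $\pi$ the assignment $(w,\pi)$ violates at least a $\kappa$ fraction of the clauses.
\end{itemize}
\end{theorem}

This is the PCPP for circuit value with constantly many queries and logarithmic randomness, with each of its constant-size tests rewritten as a 3CNF using auxiliary variables.

\subsection{Interactive proofs and $\QMA$}

Let $\Sigma=\F_2^2$. A \emph{game} is a set $\Out\subseteq\Sigma^\nu$, given by a circuit, with $\nu\geq 2$ even. Let $\val(s_1,\dots,s_\nu)$ be the indicator of $\Out$. Define $\val(s_1,\dots,s_{j-1})$ to be the average of $\val(s_1,\dots,s_j)$ over $s_j\in\Sigma$ if $j$ is odd, and the maximum if $j$ is even. The \emph{value} of the game is $\val$ of the empty sequence.

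\begin{theorem}[\cite{LFKN92,Sha92}]\label{thm:ip}
For every problem in $\PSPACE$ there is a polynomial-time map from instances to games, under which yes-instances have value $1$ and no-instances have value at most $1/2$.
\end{theorem}

This restates the public-coin interactive proof for $\PSPACE$ with perfect completeness. Ignored symbols are inserted to make the turns alternate.

\begin{theorem}[\cite{GR26}]\label{thm:qma1}
Every problem in $\QMA$ has a uniform polynomial-size verification circuit, made of Hadamard, Toffoli and $X$ gates, with completeness $1$ and soundness at most $1/4$.
\end{theorem}

The particular soundness constant is obtained by repetition.

\begin{theorem}[\cite{KW00,JJUW11}; see {\cite[Chapter~4]{VW16}}]\label{thm:qip}
A problem that has a quantum interactive proof with a constant gap between completeness and soundness is in $\PSPACE$. If a single-prover quantum interactive protocol has maximum acceptance probability $s$, then the maximum probability that $t$ independent parallel executions all accept is $s^t$.
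\end{theorem}

\section{Formulation}\label{sec:model}

We use the following special case of the model of~\cite{SV26a}.

\begin{definition}[Quantum interactive oracle proof]\label{def:qiop}
A \emph{qIOP verifier} is a classical probabilistic polynomial-time machine that exchanges messages of polynomial total length with a quantum prover. The last message is the prover's. The prover's messages consist of qubits and bits, which the verifier stores. The verifier's messages consist of bits and of stored qubits, which it hands back.

A \emph{query} reads one stored bit, or measures one stored qubit in the $X$ or $Z$ basis. The verifier has no other access to the prover's messages. The bits it sends, the qubits it hands back and the queries it makes depend only on the input and its coins.\footnote{We let the verifier sample uniformly from sets of polynomial size. Approximating this with fair coins changes acceptance probabilities by an arbitrarily small constant and preserves perfect completeness.}

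The qIOP has completeness $c$ and soundness $s$, for constants $c>s$, if some prover is accepted with probability at least $c$ on each yes-instance, and every prover is accepted with probability at most $s$ on each no-instance. Provers are unbounded and may keep a private register $\sP$ entangled with their messages.
\end{definition}

\begin{definition}[Public coins, fixed schedule]
A qIOP is \emph{public-coin} if the verifier reveals all coins that it tosses during the interaction, and chooses and makes its queries only after the last message. It has a \emph{fixed schedule} if the set of qubits handed back in each round depends only on the input.
\end{definition}

Our fixed-schedule protocol has the form described in~\cite[Section~1.1]{SV26b}. The formal definition in that paper has every witness qubit handed back eventually. To meet this convention, one appends a round in which the remaining qubits are handed back and the reply is ignored.

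\section{A Hard Problem with Constraints in Two Bases}\label{sec:hard}

\begin{definition}[Two-basis instance]\label{def:tb}
A \emph{two-basis instance} consists of three sets $S^Z,S^X_0,S^X_1\subseteq\F_2^k$, given by Boolean circuits.
\begin{itemize}
\item It is a \emph{yes-instance} if there are a $k$-qubit unit vector $\phi$ and a function $f:\F_2^k\to\F_2$ such that, with $D=\sum_z(-1)^{f(z)}\proj z$,
\[
\Pi_Z(S^Z)\phi=\phi\qquad\text{and}\qquad \Pi_X(S^X_b)D^b\phi=D^b\phi\quad\text{for }b=0,1 .
\]
We call $(\phi,f)$ a \emph{solution}.
\item It is a \emph{no-instance} if there is a partition $S^Z=T_0\sqcup T_1$ such that $\|\Pi_Z(T_b)\Pi_X(S^X_b)\|\le1/10$ for $b=0,1$.
\end{itemize}
\end{definition}

Neither $f$ nor the partition needs to be efficiently computable. This section proves the following.

\begin{theorem}\label{thm:hard}
Every problem in $\PSPACE$ reduces in deterministic polynomial time to the problem of Definition~\ref{def:tb}. For a problem in $\QMA$, the reduction can be chosen so that yes-instances have a solution $(\phi,0)$ in which $\phi$ can be prepared exactly, in quantum polynomial time, from polynomially many copies of a witness for the verifier of Theorem~\ref{thm:qma1}.
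\end{theorem}

\subsection{Amplification}

Let $\rho_0,\rho_1$ be density matrices with $\rho_b$ supported on the range of $\Pi_X(S^X_b)$. Let $p_b$ be the distribution obtained by measuring $\rho_b$ in the $Z$ basis. The \emph{defect} of the pair is
\[
\Pr_{z\sim p_0}[z\notin S^Z]+\Pr_{z\sim p_1}[z\notin S^Z]+\|p_0-p_1\|_1 .
\]
The instance is \emph{$\gamma$-unsatisfiable} if every such pair has defect at least $\gamma$.

\begin{lemma}\label{lem:amp}
Let $0<\gamma\le1$ and $N=\lceil1200/\gamma^2\rceil$. Replace each of the three sets by its $N$th Cartesian power. If the original instance has a solution $(\phi,f)$, then the new one has the solution $\big(\phi^{\otimes N},\,f(z_1)+\dots+f(z_N)\big)$. If the original instance is $\gamma$-unsatisfiable, then the new one is a no-instance.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, put $P_b=\Pi_X(S^X_b)$. If some $P_b$ is zero we may take $T_b=(S^Z)^N$, so assume that neither is. Let $\iota$ be the indicator function of the complement of $S^Z$. The defect equals
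\[
\max_{g:\F_2^k\to[-1,1]}\ \Big(\E_{p_0}[\iota+g]+\E_{p_1}[\iota-g]\Big).
\]
The expression in parentheses is affine in $g$ and in $(\rho_0,\rho_1)$, and both range over compact convex sets. By the minimax theorem, a single $g$ makes it at least $\gamma$ for all pairs. Fix this $g$ and let
\[
\theta_b=\min_{\rho_b}\E_{p_b}[\iota+(-1)^bg],\qquad h_b=\iota+(-1)^bg-\theta_b+\gamma/2 .
\]
Then $\theta_0+\theta_1\ge\gamma$, $|h_b|\le4$ pointwise, and $P_bh_bP_b\succeq(\gamma/2)P_b$.

On $S^Z$ we have $h_0+h_1=\gamma-\theta_0-\theta_1\le0$. So each $(z_1,\dots,z_N)\in(S^Z)^N$ satisfies $\sum_jh_b(z_j)\le0$ for some $b$. Put it in $T_b$ for the least such $b$. With $\lambda=\gamma/64$, this gives $\Pi_Z(T_b)\preceq(e^{-\lambda h_b})^{\otimes N}$. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$,
\[
0\preceq P_be^{-\lambda h_b}P_b\preceq\big(1-\lambda\gamma/2+16\lambda^2\big)P_b=\big(1-\gamma^2/256\big)P_b .
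\]
Therefore
\[
\big\|\Pi_Z(T_b)P_b^{\otimes N}\big\|^2\le\big\|P_be^{-\lambda h_b}P_b\big\|^N\le e^{-N\gamma^2/256}\le\frac1{100}.\qedhere
\]
\end{proof}

\subsection{History states with two clocks}\label{sec:clock}

The following construction is a variant of the one in~\cite{MN25}. It is simpler to analyze because our constraints need not be local. It takes as input:
\begin{itemize}
\item a data register $\sD$, and two sets $\In,\Out$ of strings labeling its basis;
\item $Z$-sign operators $F_0,\dots,F_L$ and $X$-sign operators $G_1,\dots,G_L$ on $\sD$, where $L\ge1$;
\item two sets $J_0,J_1\subseteq[L]$ of steps to be checked.
\end{itemize}
The sets $\In,\Out$ and all signs are given by circuits. Put $U_t=G_tF_{t-1}$. Put $B_0=\Pi_Z(\In)$, $B_L=\Pi_Z(\Out)$, and $B_i=I$ for $0<i<L$.

We add a clock $\sT_Z$ with qubits $0,\dots,L$, and a clock $\sT_X$ with qubits $0,\dots,L+1$. Outcomes on $\sT_Z\sT_X\sD$ are written as triples. The instance is defined as follows.
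\begin{itemize}
\item $(u,v,z)\in S^Z$ if $u=e_i$ for some $i$, $\ (-1)^{v_i+v_{i+1}}=F_i(z)$, and $B_i\ket z=\ket z$.
\item $(u,v,x)\in S^X_b$ if $v=e_t$ for some $t$ and, in case $t\in J_b$, also $(-1)^{u_{t-1}+u_t}=G_t(x)$.
\end{itemize}
Write $\ket{i,t}=\ket{e_i}_{\sT_Z}\ket{\hat e_t}_{\sT_X}$. For vectors $\chi_0,\dots,\chi_L$ on $\sD$, possibly together with a purifying register, let
\[
\Hist(\chi)=\frac1{\sqrt2}\sum_{i=0}^L\Big(\ket{i,i}\otimes\chi_i+\ket{i,i+1}\otimes F_i\chi_i\Big).
\]
Its squared norm is $\sum_i\|\chi_i\|^2$.

\begin{lemma}\label{lem:clock}
Fix $b\in\{0,1\}$.
\begin{enumerate}
\item[(a)] If $B_i\chi_i=\chi_i$ for all $i$, then $\Pi_Z(S^Z)$ fixes $\Hist(\chi)$. If $\chi_t=U_t\chi_{t-1}$ for all $t\in J_b$, then $\Pi_X(S^X_b)$ fixes $\Hist(\chi)$.
\item[(b)] Let $\phi$ be a unit vector, possibly including a purifying register, with $\Pi_X(S^X_b)\phi=\phi$ and $\|\Pi_Z(S^Z)\phi\|^2\ge1-\gamma$. Then there are vectors $\chi_i=B_i\chi_i$ such that
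\[
\|\phi-\Hist(\chi)\|^2=1-\sum_i\|\chi_i\|^2\le2\gamma
\qquad\text{and}\qquad
\sum_{t\in J_b}\|\chi_t-U_t\chi_{t-1}\|^2\le8\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{eq:piz}
\Pi_Z(S^Z)=\sum_i\proj{e_i}_{\sT_Z}\otimes\frac{I\otimes B_i+Z(e_i+e_{i+1})_{\sT_X}\otimes F_iB_i}{2}.
\end{equation}
The operator $Z(e_i+e_{i+1})$ exchanges $\ket{\hat e_i}$ and $\ket{\hat e_{i+1}}$. It sends every other $\ket{\hat e_t}$ to a vector $\ket{\hat v}$ with $|v|=3$. Since $F_i$ is an involution that commutes with $B_i$, the first claim in (a) follows.

A vector is fixed by $\Pi_X(S^X_b)$ if and only if its $\sT_X$ register lies in the span of the $\ket{\hat e_t}$ and it is annihilated by
\[
\Gamma_b=\sum_{t\in J_b}\proj{\hat e_t}_{\sT_X}\otimes\big(I-X(e_{t-1}+e_t)_{\sT_Z}\otimes G_t\big).
\]
Note that $\|\Gamma_b\|\le2$. For $t\in[L]$, the part of $\Hist(\chi)$ with $\sT_X$ in state $\ket{\hat e_t}$ is
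\[
\tfrac1{\sqrt2}\big(\ket{t-1,t}\otimes F_{t-1}\chi_{t-1}+\ket{t,t}\otimes\chi_t\big).
\]
For $t\in J_b$ and $r_t=\chi_t-U_t\chi_{t-1}$, the operator $\Gamma_b$ maps this part to $\frac1{\sqrt2}\big(\ket{t,t}\otimes r_t-\ket{t-1,t}\otimes G_tr_t\big)$. Hence
\begin{equation}\label{eq:gamma}
\|\Gamma_b\Hist(\chi)\|^2=\sum_{t\in J_b}\|\chi_t-U_t\chi_{t-1}\|^2 ,
\end{equation}
which gives the second claim in (a).

For (b), write $\phi=\phi_\perp+\sum_{i,t}\ket{i,t}\otimes\phi_{i,t}$, where $\phi_\perp$ is supported on strings of $\sT_Z$ whose weight is not $1$. Set
\[
\chi_i=\tfrac1{\sqrt2}B_i(\phi_{i,i}+F_i\phi_{i,i+1}),\qquad\sigma=\sum_i\|\chi_i\|^2 .
\]
The inner product of $\Hist(\chi)$ with $\phi$ is $\sigma$, so $\|\phi-\Hist(\chi)\|^2=1-\sigma$. By~\eqref{eq:piz},
\[
1-\gamma\le\bra\phi\Pi_Z(S^Z)\ket\phi=\sigma+\frac12\sum_i\sum_{t\notin\{i,i+1\}}\|B_i\phi_{i,t}\|^2\le\sigma+\frac{1-\sigma}2 .
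\]
The last step holds because the terms with $t\notin\{i,i+1\}$ are orthogonal components of $\phi-\Hist(\chi)$. Thus $1-\sigma\le2\gamma$. Finally $\Gamma_b\phi=0$, so the left side of~\eqref{eq:gamma} is at most $4\|\phi-\Hist(\chi)\|^2\le8\gamma$.
\end{proof}

\subsection{The reduction from $\QMA$}

\begin{lemma}\label{lem:qma}
For every problem in $\QMA$ there is a polynomial-time map to two-basis instances with the following properties. Yes-instances go to instances with a solution $(\phi,0)$, where $\phi$ can be prepared exactly and efficiently from one witness. No-instances go to $1/\poly$-unsatisfiable instances.
\end{lemma}

\begin{proof}
Take the circuit of Theorem~\ref{thm:qma1}. Conjugating target qubits by $H$, rewrite it with the gates $H$, $Z$ and $\mathrm{CCZ}$. The last two are $Z$-sign operators. To deal with $H$, write a swap as three CNOT gates to obtain the identity
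\[
\CZ\cdot\big(H^{\otimes2}\,\CZ\,H^{\otimes2}\big)\cdot\CZ=\mathrm{SWAP}\cdot H^{\otimes2}.
\]
The left side is a product of sign operators. Applying it to the pairs $(1,2)$, $(2,3)$ and $(3,1)$ of three qubits, in this order, maps $\alpha_1\otimes\alpha_2\otimes\alpha_3$ to $H\alpha_1\otimes H\alpha_3\otimes\alpha_2$. This implements $H$ on qubit $1$ with the help of two scratch qubits, whose state is irrelevant.

After padding with identities, the circuit becomes $U=U_L\cdots U_1$ with $U_t=G_tF_{t-1}$, where $L+1$ is a power of two. Let $F_L=I$ and $J_0=J_1=[L]$. Let $\In$ be the set of strings whose ancilla bits are zero, and $\Out$ the set of strings whose output bit accepts.

For a yes-instance let $\psi$ be a witness together with the ancillas, and put $\chi_i=U_i\cdots U_1\psi/\sqrt{L+1}$. By Lemma~\ref{lem:clock}(a), $(\Hist(\chi),0)$ is a solution. To prepare it, create a uniform superposition over the $2(L+1)$ clock values in binary and apply the gates controlled on this value. Then convert the value reversibly to $(e_i,e_t)$, and apply $H$ to each qubit of $\sT_X$. All of this can be done exactly with Hadamard, Toffoli and $X$ gates.

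For a no-instance, $\|B_LUB_0\|\le1/2$. Suppose some pair has defect at most $\gamma=1/(500L^2)$. Apply Lemma~\ref{lem:clock}(b) to a purification of $\rho_0$, and put $\beta=\sqrt{8L\gamma}$. By Cauchy--Schwarz, $\|\chi_t-U_t\cdots U_1\chi_0\|\le\beta$ for all $t$. Hence
\[
\|\chi_0\|-\beta\le\|\chi_L\|=\|B_L\chi_L\|\le\tfrac12\|\chi_0\|+\beta .
\]
So $\|\chi_0\|\le4\beta$, and $\|\chi_t\|\le5\beta$ for all $t$. This gives $1-2\gamma\le\sum_t\|\chi_t\|^2\le200L(L+1)\gamma\le4/5$, a contradiction.
\end{proof}

\subsection{The reduction from $\PSPACE$}

\begin{lemma}\label{lem:pspace}
There is a polynomial-time map from games to two-basis instances under which games of value $1$ go to yes-instances, and games of value at most $1/2$ go to $1/\poly$-unsatisfiable instances.
\end{lemma}

\begin{proof}
Let the game be $\Out\subseteq\Sigma^\nu$. The register $\sD$ holds $\nu$ symbols of two qubits each, and $\In$ contains only the zero string. Let
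\[
Q=2\proj{{+}{+}}-I .
\]
This is an $X$-sign operator, and all its entries in the $Z$ basis are $\pm1/2$.

We go through the symbols $j=1,\dots,\nu$ in order. An odd $j$ gets one step, called a \emph{coin step}. An even $j$ gets two, an \emph{opening step} and then a \emph{closing step}. There are $L=3\nu/2$ steps. Let $j(t)$ be the symbol of step $t$, with $j(0)=0$, and let $G_t$ be $Q$ acting on symbol $j(t)$. All $F_i$ are the identity, so $U_t=G_t$. Finally $J_b=\{t\in[L]:t\equiv b\pmod2\}$.

\medskip\noindent\textbf{Part I: games of value $1$.}
For even $j$, let $\tau(z_1,\dots,z_{j-1})\in\Sigma$ be a move that attains the maximum in the definition of $\val$. Define $Z$-sign operators $O_0,\dots,O_L$ as follows. If $t$ is the opening step of symbol $j$, then
\[
O_t(z)=4\,\bra{z_j}Q\ket{00}\,\bra{z_j}Q\ket{\tau(z_1,\dots,z_{j-1})}\in\{\pm1\}.
\]
Otherwise $O_t=I$. For an opening step, and for fixed earlier symbols, $O_t$ maps the state $Q\ket{00}$ of symbol $j$ to $Q\ket{\tau(z_1,\dots,z_{j-1})}$. The closing step maps this to $\ket{\tau(z_1,\dots,z_{j-1})}$.

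Let $\psi_0=\ket{0\cdots0}$ and $\psi_t=G_tO_{t-1}\psi_{t-1}$. By induction, after the last step of symbol $j$ the state is supported on strings $(z_1,\dots,z_j,0,\dots,0)$ with $\val(z_1,\dots,z_j)=1$. In particular $\psi_L$ is supported on $\Out$. Put
\[
\chi^b_i=\frac1{\sqrt{L+1}}\begin{cases}\psi_i&\text{if }i\equiv b\pmod 2,\\O_i\psi_i&\text{otherwise.}\end{cases}
\]
Then $B_i\chi_i^b=\chi_i^b$ for all $i$, and $\chi^b_t=G_t\chi^b_{t-1}$ for $t\in J_b$. Moreover $\chi^1_i=O_i\chi^0_i$ for all $i$. So $\Hist(\chi^1)=D\,\Hist(\chi^0)$, where the $Z$-sign operator $D$ applies $O_i$ when $\sT_Z$ holds $e_i$ and is the identity on other clock strings. By Lemma~\ref{lem:clock}(a) we have a yes-instance.

\medskip\noindent\textbf{Part II: games of value at most $1/2$.}
Let $\zeta=1/(800L^5)$ and $\gamma=\zeta^2/100$. Suppose some pair $(\rho_0,\rho_1)$ has defect at most $\gamma$. For each $b$, apply Lemma~\ref{lem:clock}(b) to a purification of $\rho_b$ to get vectors $\chi^b_i$, each of norm at most $1$. For $g:\Sigma^\nu\to[0,1]$ define
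\[
\mu_i(g)=\E_{(u,v,z)\sim p_0}\big[\mathbf 1(u=e_i)\,g(z)\big].
\]
We will use that the expectations of an operator $0\preceq A\preceq I$ in two vectors of norm at most $1$ differ by at most twice the distance between the vectors.

Replacing $p_0$ by $p_1$ changes $\mu_i(g)$ by at most $\gamma$. The expectation of $\proj{e_i}\otimes I\otimes g$ in $\Hist(\chi^b)$ is $\bra{\chi^b_i}g\ket{\chi^b_i}$. Hence $|\mu_i(g)-\bra{\chi^b_i}g\ket{\chi^b_i}|\le\gamma+2\sqrt{2\gamma}$ for both values of $b$. For $t\in[L]$, take $b\equiv t\pmod2$ and put $\xi_t=\chi^b_{t-1}$. Then $\|\chi^b_t-G_t\xi_t\|\le\sqrt{8\gamma}$. Since $\gamma+6\sqrt{2\gamma}\le\zeta$, we obtain for all $g$ that
\begin{equation}\label{eq:step}
\big|\mu_{t-1}(g)-\bra{\xi_t}g\ket{\xi_t}\big|\le\zeta,\qquad
\big|\mu_t(g)-\bra{\xi_t}G_t\,g\,G_t\ket{\xi_t}\big|\le\zeta .
\end{equation}
We apply~\eqref{eq:step} to three kinds of functions.

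\emph{Total mass.} Let $a=\mu_0(1)$. Taking $g=1$ gives $|\mu_t(1)-a|\le2L\zeta$ for all $t$. As $\sum_t\mu_t(1)\ge1-\gamma$,
\begin{equation}\label{eq:mass}
a\ge\frac{1-\gamma}{L+1}-2L\zeta>\frac1{3L}.
\end{equation}

\emph{Unused symbols.} Let $E_t$ be the indicator that all symbols after symbol $j(t)$ are zero. The function $1-E_t$ commutes with $G_t$ and is at most $1-E_{t-1}$. So $\mu_t(1-E_t)\le\mu_{t-1}(1-E_{t-1})+2\zeta$. Also $\mu_0(1-E_0)\le\gamma\le\zeta$. By induction and~\eqref{eq:step},
\begin{equation}\label{eq:fresh}
\|(I-E_{t-1})\xi_t\|^2\le\mu_{t-1}(1-E_{t-1})+\zeta\le2L\zeta .
\end{equation}

\emph{The value.} Let $V_0$ be the constant function equal to the value of the game. Let $V_t(z)=\val(z_1,\dots,z_{j(t)})$ for a coin step or a closing step, and $V_t=V_{t-1}$ for an opening step. In every case $V_{t-1}(z)=\val(z_1,\dots,z_{j(t)-1})$, so $V_{t-1}$ commutes with $G_t$. We claim that
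\[
E_{t-1}G_tV_tG_tE_{t-1}\preceq V_{t-1}.
\]
For an opening or closing step this holds because $V_t\le V_{t-1}$ pointwise. For a coin step, $E_{t-1}$ forces symbol $j(t)$ to be $00$, and $|\bra sQ\ket{00}|^2=1/4$ for all $s\in\Sigma$. So the left side equals $E_{t-1}V_{t-1}$, which proves the claim.

Combining the claim with~\eqref{eq:step} and~\eqref{eq:fresh} gives
\[
\mu_t(V_t)\le\mu_{t-1}(V_{t-1})+2\zeta+2\sqrt{2L\zeta}.
\]
Now $\mu_0(V_0)\le a/2$. Since $V_L$ is the indicator of $\Out$, we have $\mu_L(V_L)\ge\mu_L(1)-\gamma\ge a-2L\zeta-\gamma$. Summing over $t$ yields
\[
a\le8L\zeta+2\gamma+4L\sqrt{2L\zeta}=\frac1{100L^4}+2\gamma+\frac1{5L}<\frac1{4L},
\]
which contradicts~\eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For $\PSPACE$, combine Theorem~\ref{thm:ip} with Lemmas~\ref{lem:pspace} and~\ref{lem:amp}. For $\QMA$, combine Lemmas~\ref{lem:qma} and~\ref{lem:amp}.
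\end{proof}

\section{Reading Logical Information from an Arbitrary State}\label{sec:readout}

From now on fix a two-basis instance on $k$ qubits, and a code from Theorem~\ref{thm:codes} with $k$ logical qubits. Define
\[
\Acc_Z=\F_2\times S^Z,\qquad\Acc_X=\{(b,x):b\in\F_2,\ x\in S^X_b\}.
\]
A \emph{readout scheme} on a register $\sR$ of $m$ qubits is a pair of matrices $R_X,R_Z\in\F_2^{M\times m}$ with $R_XR_Z^T=I$. For $s$ in the image of $H_W$, fix a minimum-weight vector $\err_W(s)$ with syndrome $s$. The \emph{logical readout} of an outcome $y\in\F_2^m$ in basis $W$ is
\[
\ell_W(y)=K_W\big(R_Wy+\err_W(H_WR_Wy)\big)\in\F_2^k .
\]

\begin{lemma}\label{lem:decode}
If $H_Wy^*=0$ and $|R_Wy+y^*|<d/2$, then $\ell_W(y)=K_Wy^*$.
\end{lemma}

\begin{proof}
Let $r=R_Wy+y^*$ and $r'=\err_W(H_Wr)$. Then $|r'|\le|r|$, so $r+r'$ is an element of $\ker H_W$ of weight less than $d$. By~\eqref{eq:dist}, $\ell_W(y)=K_W(y^*+r+r')=K_Wy^*$.
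\end{proof}

\begin{lemma}\label{lem:logical}
The state space of $\sR$ factors as $(\mathbb C^2)^{\otimes k}\otimes\mathcal H'$ in such a way that $\Pi_W(\ell_W^{-1}(S))=\Pi_W(S)\otimes I$ for both $W$ and all $S\subseteq\F_2^k$.
\end{lemma}

\begin{proof}
Let $\bar W_i$ be the $W$-sign operator with eigenvalues $(-1)^{\ell_W(y)_i}$. It is the product of the Pauli operator $W(\text{$i$th row of }K_WR_W)$ and a function of the syndrome operators $W(h)$, where $h$ ranges over the rows of $H_WR_W$.

For row vectors $a,a'\in\F_2^M$, the operators $X(aR_X)$ and $Z(a'R_Z)$ commute if and only if $a\cdot a'=0$, because $R_XR_Z^T=I$. So the syndrome operators of both types commute with each other, and with the Pauli operators given by the rows of $K_XR_X$ and $K_ZR_Z$. Since $K_XK_Z^T=I$, the observables $\bar X_i,\bar Z_i$ satisfy the hypothesis of Fact~\ref{fact:obs}(a).
\end{proof}

The next lemma is the only place where the soundness proofs use the definition of a no-instance. It says that the logical $Z$ readout nearly determines the $X$ outcome of an additional qubit $\sC$.

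\begin{lemma}\label{lem:core}
Suppose the instance is a no-instance, with partition $T_0\sqcup T_1$. Let $\Lambda$ be the $Z$-sign operator on $\sR$ with $\Lambda(y)=-1$ if and only if $\ell_Z(y)\in T_0$. Consider a state of $\sC\sR$, where $\sC$ is one qubit. Assume that for both $W$, measuring $\sC\sR$ in basis $W$ gives an outcome $(y_\sC,y)$ with
\[
\Pr\big[(y_\sC,\ell_W(y))\in\Acc_W\big]\ge0.99 .
\]
Then $\ev{X_\sC\otimes\Lambda}\ge0.9$.
\end{lemma}

\begin{proof}
Let $\Psi$ purify the state. In the factorization of Lemma~\ref{lem:logical}, consider the projections
\[
\Xi=\sum_b\proj{\hat b}_\sC\otimes\Pi_X(S^X_b),\qquad\Theta=\sum_b\proj{\hat b}_\sC\otimes\Pi_Z(T_b).
\]
We have $\|\Theta\Xi\|\le1/10$. The assumption for $W=X$ gives $\|(I-\Xi)\Psi\|\le1/10$. Hence $\|\Theta\Psi\|\le1/5$.

Now measure $\sC$ in the $X$ basis, with outcome $b$, and the $k$ logical qubits in the $Z$ basis, with outcome $z$. We have just shown that $\Pr[z\in T_b]\le0.04$. The assumption for $W=Z$ gives $\Pr[z\notin S^Z]\le0.01$. So $z\in T_{1-b}$ with probability at least $0.95$. In that case $\Lambda$ takes the value $(-1)^b$.
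\end{proof}

\section{The Three-Message Protocol}\label{sec:three}

\subsection{Setup}

The registers $\sC,\sE_0$ have one qubit each, and $\sA,\sB_Z,\sB_X,\sE_1,\sE_2$ have $M$ qubits each. Put $\sE=\sE_0\sE_1\sE_2$. We write $y_{\sA}$ for a measurement outcome on $\sA$, and similarly for other registers. The inner encoding is the isometry
\[
\mathcal I:\ \ket y\longmapsto2^{-M}\sum_{u,v\in\F_2^M}\ket u_\sA\ket{u+y}_{\sB_Z}\ket v_{\sB_X}\ket{v+y}_{\sE_1}\ket{u+v}_{\sE_2}.
\]
On $\sR=\sA\sB_Z\sB_X$ we use the readout scheme $R_Wy=y_\sA+y_{\sB_W}$. The two maps share only the block $\sA$, so $R_XR_Z^T=I$. Note that $\ell_W$ does not depend on $\sB_{W'}$.

\begin{lemma}\label{lem:inner}
Let $\psi$ be an $M$-qubit state, and measure $\mathcal I\psi$ in basis $W$. Then, with certainty,
\begin{equation}\label{eq:predict}
y_\sA=y_{\sB_{W'}}+y_{\sE_2}\qquad\text{and}\qquad y_{\sB_W}=y_{\sE_1}+y_{\sE_2}.
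\end{equation}
Moreover, $y_\sA+y_{\sB_W}$ is distributed as the outcome of measuring $\psi$ in basis $W$.
\end{lemma}

\begin{proof}
For $W=Z$ this can be read off the definition. For $W=X$, let $a\in\F_2^M$. Applying $X(a)$ to each of $\sA,\sB_Z,\sE_2$ only shifts the summation variable $u$. Applying it to each of $\sB_X,\sE_1,\sE_2$ only shifts $v$. Both operations fix $\mathcal I\psi$, which gives~\eqref{eq:predict}. Applying $X(a)$ to each of $\sA,\sB_X$ maps $\mathcal I\ket y$ to $\mathcal I\ket{y+a}$, which gives the last claim.
\end{proof}

Call a string $w=(w_\sC,w_\sA,w_\sB)\in\F_2^{3M}$ \emph{$W$-valid} if $w_\sC=c^M$ for a bit $c$, and
\[
H_W(w_\sA+w_\sB)=0,\qquad\big(c,\,K_W(w_\sA+w_\sB)\big)\in\Acc_W .
\]
Validity is decided by a polynomial-size circuit. Let $\Phi_W$ and $\kappa$ be the formula and the constant given by Theorem~\ref{thm:pcpp} for this circuit and $\delta=\delta_0/13$.

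\subsection{Actions of the honest prover}

\begin{mdframed}
\begin{definition}[Three-message protocol, honest prover]\label{def:p3}
Let $(\phi,f)$ be a solution, with $\phi=\sum_z\phi_z\ket z$.
\begin{enumerate}
\item Send the state
\begin{equation}\label{eq:honest}
\sum_z\phi_z\Big(\frac1{\sqrt2}\sum_{a\in\F_2}\ket{a+f(z)}_\sC\ket a_{\sE_0}\Big)\otimes\mathcal I\,\Enc\ket z .
\end{equation}
\item On receiving $W$ and the registers $\sB_{W'}\sE$, measure them in basis $W$. Set $w_\sA=y_{\sB_{W'}}+y_{\sE_2}$ and $w_\sB=y_{\sE_1}+y_{\sE_2}$.
\item Set $c=y_{\sE_0}$ if $W=X$, and $c=y_{\sE_0}+f(K_Z(w_\sA+w_\sB))$ if $W=Z$.
\item Send $w=(c^M,w_\sA,w_\sB)$ and the proof $\pi$ given by Theorem~\ref{thm:pcpp}.
\end{enumerate}
\end{definition}
\end{mdframed}

\subsection{Actions of the verifier}

\begin{mdframed}
\begin{definition}[Three-message protocol, verifier]\label{def:v3}
~
\begin{enumerate}
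\item Receive $\sC\sA\sB_Z\sB_X\sE$.
\item Choose $W\in\{X,Z\}$ uniformly. Send $W$ and hand back $\sB_{W'}\sE$.
\item Receive $(w,\pi)$. Run one of the following tests, each with probability $1/2$.
\begin{itemize}
\item \emph{Spot check.} Choose one of the $3M$ coordinates of $w$ uniformly. Each coordinate of $w_\sC$ corresponds to the qubit $\sC$, and the coordinates of $w_\sA,w_\sB$ correspond to the qubits of $\sA,\sB_W$. Measure the corresponding qubit in basis $W$, and accept if the outcome equals the chosen bit of $w$.
\item \emph{Clause check.} Choose a clause of $\Phi_W$ uniformly, and accept if $(w,\pi)$ satisfies it.
\end{itemize}
\end{enumerate}
\end{definition}
\end{mdframed}

\subsection{Main results}

\begin{theorem}\label{thm:three}
On a yes-instance, the verifier of Definition~\ref{def:v3} accepts the prover of Definition~\ref{def:p3} with probability $1$. On a no-instance, it rejects every prover with probability greater than $\eps=\min(\delta,\kappa)/800$.
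\end{theorem}

\begin{proof}
\textbf{Completeness.}
Both parties measure only in basis $W$, so we may suppose that all qubits are measured in this basis. By Lemma~\ref{lem:inner} and the properties of $\Enc$, we have $w_\sA=y_\sA$, $w_\sB=y_{\sB_W}$ and $H_W(w_\sA+w_\sB)=0$.

If $W=Z$, then~\eqref{eq:honest} shows that $z=K_Z(w_\sA+w_\sB)$ has $\phi_z\ne0$ and that $y_\sC=y_{\sE_0}+f(z)$. So $z\in S^Z$ and $c=y_\sC$. For $W=X$, rewrite~\eqref{eq:honest} as
\[
\frac1{\sqrt2}\sum_{b\in\F_2}\ket{\hat b}_\sC\ket{\hat b}_{\sE_0}\otimes\mathcal I\,\Enc\,D^b\phi .
\]
Thus $y_\sC=y_{\sE_0}=c$. Given $c$, the string $K_X(w_\sA+w_\sB)$ is distributed as the $X$ outcome of $D^c\phi$, so it lies in $S^X_c$. In both cases $w$ is valid and all its predictions are correct, so both tests accept.

\medskip\noindent\textbf{Soundness.}
Suppose a prover is rejected with probability at most $\eps$. By enlarging $\sP$, we may assume that the state after the first message is pure, and that for each $W$ the reply is the outcome of a projective measurement on $\sB_{W'}\sE\sP$.

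Fix $W$. The prover's measurement commutes with measuring all of $\sC\sA\sB_W$ in basis $W$, so we may suppose that this is done too. Put $\bar y=(y_\sC^M,y_\sA,y_{\sB_W})$. Conditioned on $W$ and on the choice of test, the rejection probability is at most $4\eps$.

The spot check gives $\E|w+\bar y|\le4\eps\cdot3M$. So $|w+\bar y|\le3\delta M$ except with probability $4\eps/\delta$. The clause check shows that, except with probability $4\eps/\kappa$, some valid string $w^*=(c^M,w^*_\sA,w^*_\sB)$ satisfies $|w+w^*|\le3\delta M$. Both events hold with probability at least $0.99$. In that case $w$ and $\bar y$ are both within distance $6\delta M<d/2\le M/2$ of $w^*$. Together with Lemma~\ref{lem:decode}, this gives
\begin{equation}\label{eq:good3}
y_\sC=\maj(w_\sC)=c,\qquad\big(y_\sC,\ell_W(y)\big)=\big(c,K_W(w^*_\sA+w^*_\sB)\big)\in\Acc_W .
\end{equation}

The pair $(y_\sC,\ell_W(y))$ depends only on registers that the verifier kept. Its distribution is therefore the one obtained by measuring the first message directly. So Lemma~\ref{lem:core} applies to the state after the first message, and gives $\ev{X_\sC\Lambda}\ge0.9$. Here $\Lambda$ acts only on $\sA\sB_Z$.

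Let $O'$ be the observable $(-1)^{\maj(w_\sC)}$ defined by the prover's measurement for $W=Z$. It acts on $\sB_X\sE\sP$. By~\eqref{eq:good3}, $\ev{Z_\sC O'}\ge0.98$. The operators $\Lambda$ and $O'$ act on disjoint registers, neither of which includes $\sC$. Hence $X_\sC\Lambda$ and $Z_\sC O'$ anticommute. Since $0.9+0.98>\sqrt2$, this contradicts Fact~\ref{fact:obs}(b).
\end{proof}

\section{A Protocol with a Fixed Schedule}\label{sec:five}

We now split the codeword into three shares, and hand back the first two in consecutive rounds. With two shares the prover can act on the logical state. By then, however, the logical outcome is determined by his report on the first share together with the third share, which he never receives.

\subsection{Setup}

Let $\Omega$ be the $M\times M$ block-diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. It is symmetric, and $I+\Omega+\Omega^2=0$, so $\Omega^3=I$. Multiplying by $\Omega$ or $\Omega^2$ at most doubles Hamming weight. The shares $\sS_1,\sS_2,\sS_3$ have $M$ qubits each, with outcomes $y_1,y_2,y_3$. In this section the inner encoding is
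\[
\mathcal I:\ \ket y\longmapsto2^{-M/2}\sum_{u\in\F_2^M}\ket u_{\sS_1}\ket{\Omega u+\Omega y}_{\sS_2}\ket{\Omega^2u+\Omega y}_{\sS_3}.
\]
Define linear maps
\begin{align*}
\lambda_Z(y_1,y_3)&=y_1+y_3,&R_Z(y_2,y_3)&=\Omega y_2+y_3,\\
\lambda_X(y_1,y_3)&=\Omega^2y_1+\Omega y_3,&R_X(y_2,y_3)&=\Omega y_2+\Omega y_3 .
\end{align*}
Since $R_XR_Z^T=\Omega^2+\Omega=I$, the maps $R_X,R_Z$ form a readout scheme on $\sR=\sS_2\sS_3$.

\begin{lemma}\label{lem:inner5}
If $\mathcal I\psi$ is measured in basis $W$, then $y_2=\lambda_W(y_1,y_3)$ with certainty, and $R_W(y_2,y_3)$ is distributed as the outcome of measuring $\psi$ in basis $W$.
\end{lemma}

\begin{proof}
For $W=Z$, substitute in the definition. For $W=X$, the state is fixed by $X(a,\Omega a,\Omega^2a)$ for all $a\in\F_2^M$. So $y_1+\Omega y_2+\Omega^2y_3=0$, and multiplying by $\Omega^2$ gives the first claim. The operator $X(0,\Omega a,\Omega a)$ maps $\mathcal I\ket y$ to $\mathcal I\ket{y+a}$, which gives the second.
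\end{proof}

Call $w=(w_\sC,w_1,w_2,w_3)\in\F_2^{4M}$ \emph{$W$-valid} if $w_\sC=c^M$ for a bit $c$, and
\[
w_2=\lambda_W(w_1,w_3),\qquad H_WR_W(w_2,w_3)=0,\qquad\big(c,\,K_WR_W(w_2,w_3)\big)\in\Acc_W .
\]
Let $\Phi_W$ and $\kappa$ be given by Theorem~\ref{thm:pcpp} for this predicate and $\delta=10^{-5}\delta_0$.

\subsection{Actions of the honest prover}

\begin{mdframed}
\begin{definition}[Fixed schedule, honest prover]\label{def:p5}
~
\begin{enumerate}
\item Send the state~\eqref{eq:honest}, with the inner encoding of this section.
\item On receiving $W$ and $\sS_1$, measure $\sS_1$ in basis $W$ and send the outcome $w_1$.
\item On receiving $\sS_2\sE_0$, measure them in basis $W$, with outcomes $w_2$ and $y_{\sE_0}$. Let $w_3$ be the unique solution of $w_2=\lambda_W(w_1,w_3)$.
\item Set $c=y_{\sE_0}$ if $W=X$, and $c=y_{\sE_0}+f(K_ZR_Z(w_2,w_3))$ if $W=Z$. Send $w_\sC=c^M$, $w_2$, $w_3$, and the proof $\pi$ for $w=(w_\sC,w_1,w_2,w_3)$.
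\end{enumerate}
\end{definition}
\end{mdframed}

\subsection{Actions of the verifier}

\begin{mdframed}
\begin{definition}[Fixed schedule, verifier]\label{def:v5}
~
\begin{enumerate}
\item Receive $\sC\sE_0\sS_1\sS_2\sS_3$.
\item Choose $W\in\{X,Z\}$ uniformly. Send $W$, hand back $\sS_1$, and receive $w_1$.
\item Privately choose a spot check or a clause check, each with probability $1/2$. For a spot check, choose one of the $3M$ coordinates of $(w_\sC,w_2,w_3)$ uniformly, and measure the corresponding qubit of $\sC\sS_2\sS_3$ in basis $W$ now.
\item Hand back $\sS_2\sE_0$, and receive $(w_\sC,w_2,w_3,\pi)$.
\item For a spot check, accept if the chosen bit equals the measurement outcome. For a clause check, accept if $(w,\pi)$ satisfies a uniformly random clause of $\Phi_W$.
\end{enumerate}
\end{definition}
\end{mdframed}

\subsection{Main results}

\begin{theorem}\label{thm:five}
On a yes-instance, the verifier of Definition~\ref{def:v5} accepts the prover of Definition~\ref{def:p5} with probability $1$. On a no-instance, it rejects every prover with probability greater than $\eps=10^{-6}\kappa\delta_0$.
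\end{theorem}

\begin{proof}
\textbf{Completeness.}
All measurements are in basis $W$, so a qubit measured by both parties gives them the same outcome. The argument for Theorem~\ref{thm:three} now applies, with Lemma~\ref{lem:inner5} in place of Lemma~\ref{lem:inner}.

\medskip\noindent\textbf{Soundness.}
Suppose a prover is rejected with probability at most $\eps$, and fix $W$. We model the first reply as an isometry from $\sS_1\sP$ to $\sM\sP$, where the verifier holds $\sM$ and reads $w_1$ from it in the $Z$ basis. Let $\Psi$ be the pure state at this point. Its reduced state on $\sC\sS_2\sS_3$ does not depend on $W$. The second reply is a projective measurement on $\sS_2\sE_0\sP$.

We consider two experiments on $\Psi$. In both we read $w_1$, and measure $\sC$ and $\sS_3$ in basis $W$ to get $y_\sC$ and $y_3$. In Experiment~I we also perform the prover's second measurement. In Experiment~II we instead measure $\sS_2$ in basis $W$ to get $y_2$. The triple $(w_1,y_\sC,y_3)$ has the same distribution in both. Put $\tilde y_2=\lambda_W(w_1,y_3)$.

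\emph{Experiment I.} Conditioned on $W$, each test rejects with probability at most $4\eps$. So the rejection probabilities of the $3M$ possible spot checks sum to at most $12\eps M$. Experiment~I reproduces the statistics of the clause check and of the spot checks on $\sC$ and $\sS_3$. Since $4\eps<\kappa$, a valid string exists. Let $w^*=(c^M,w^*_1,w^*_2,w^*_3)$ be a valid string nearest to $w$, and put
\[
\Delta=|w+w^*|+|w_\sC+y_\sC^M|+|w_3+y_3| .
\]
The first term is at most $4\delta M$ except with probability $4\eps/\kappa$, and it is never more than $4M$. Hence
\[
\E\,\Delta\le\theta M,\qquad\text{where}\quad\theta=4\delta+16\eps/\kappa+12\eps\le7\cdot10^{-5}\delta_0 .
\]
Since $w^*_2=\lambda_W(w^*_1,w^*_3)$, we also have
\begin{equation}\label{eq:close5}
|y_3+w^*_3|\le\Delta,\qquad|\tilde y_2+w^*_2|\le2\Delta,\qquad|\tilde y_2+w_2|\le3\Delta .
\end{equation}

\emph{Experiment II.} For $j\in[M]$, let $O_j$ be the Pauli matrix $W$ on qubit $j$ of $\sS_2$. Let $O'_j=(-1)^{(w_2)_j}$ be the observable defined by the prover's second measurement. Let $\tilde O_j=(-1)^{(\tilde y_2)_j}$. This last observable acts on $\sM\sS_3$, so it commutes with both $O_j$ and $O'_j$.

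The spot check on qubit $j$ of $\sS_2$ rejects with probability
\[
\sum_{a=\pm1}\Big\|\frac{I-aO'_j}2\cdot\frac{I+aO_j}2\,\Psi\Big\|^2=\Big\|\frac{I-O'_jO_j}2\,\Psi\Big\|^2=\frac14\big\|(O_j-O'_j)\Psi\big\|^2 .
\]
The first equality holds because the two vectors on the left lie in different eigenspaces of $O'_j$. Summed over $j$, these probabilities give at most $12\eps M\le\theta M$. By~\eqref{eq:close5},
\[
\sum_j\frac14\big\|(\tilde O_j-O'_j)\Psi\big\|^2=\E|\tilde y_2+w_2|\le3\theta M .
\]
Using $\|\alpha+\beta\|^2\le2\|\alpha\|^2+2\|\beta\|^2$, we conclude that in Experiment~II
\[
\E|y_2+\tilde y_2|=\sum_j\frac14\big\|(O_j-\tilde O_j)\Psi\big\|^2\le8\theta M .
\]

\emph{Putting the experiments together.} Couple the outcomes of the two experiments so that they share $(w_1,y_\sC,y_3)$. Then $\Delta'=\Delta+|y_2+\tilde y_2|$ has expectation at most $9\theta M$. So with probability at least $0.99$,
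\[
6\Delta'\le5400\,\theta M<d/2 .
\]
By~\eqref{eq:close5}, both $(y_2,y_3)$ and $(\tilde y_2,y_3)$ are within distance $3\Delta'$ of $(w^*_2,w^*_3)$. The map $R_W$ at most doubles distances. So on this event, Lemma~\ref{lem:decode} and the bound $\Delta<M/2$ give
\begin{equation}\label{eq:good5}
y_\sC=\maj(w_\sC)=c,\qquad\ell_W(y_2,y_3)=\ell_W(\tilde y_2,y_3)=K_WR_W(w^*_2,w^*_3).
\end{equation}
In particular $(y_\sC,\ell_W(y_2,y_3))\in\Acc_W$ with probability at least $0.99$. This holds for both $W$, so Lemma~\ref{lem:core} gives $\ev{X_\sC\Lambda}\ge0.9$.

Now take $W=Z$. Let $\tilde\Lambda$ be the observable on $\sM\sS_3$ that equals $-1$ if and only if $\ell_Z(\tilde y_2,y_3)\in T_0$. The observables $X_\sC,\Lambda,\tilde\Lambda$ commute, and by~\eqref{eq:good5} the last two agree on $\Psi$ with probability at least $0.99$. So $\ev{X_\sC\tilde\Lambda}\ge0.88$. Also by~\eqref{eq:good5}, the prover's observable $O'=(-1)^{\maj(w_\sC)}$ satisfies $\ev{Z_\sC O'}\ge0.98$. Since $O'$ acts on $\sS_2\sE_0\sP$, the observables $X_\sC\tilde\Lambda$ and $Z_\sC O'$ anticommute. This contradicts Fact~\ref{fact:obs}(b).
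\end{proof}

\section{qIOPs for $\QMA$ and $\PSPACE$}\label{sec:main}

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps_0>0$ such that every problem in $\PSPACE$ has
\begin{enumerate}
\item[(i)] a three-message public-coin qIOP in which the verifier sends one coin, and
\item[(ii)] a five-message qIOP with a fixed schedule,
\end{enumerate}
each with completeness $1$, soundness $1-\eps_0$, and at most three queries. In both, the verifier measures at most one qubit, and all prover messages after the first are classical. Both protocols have the following variants, with the same number of messages:
\begin{enumerate}
\item[(a)] two queries, completeness $17/20$ and soundness $17/20-\eps_0/10$;
\item[(b)] for any constant $t$: $t$ challenge bits, $3t$ queries of which at most $t$ are to qubits, completeness $1$ and soundness $(1-\eps_0)^t$.
\end{enumerate}
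For problems in $\QMA$, all these protocols can be chosen so that the honest prover runs in quantum polynomial time, given polynomially many copies of a witness for the verifier of Theorem~\ref{thm:qma1}. Conversely, every problem that has a qIOP is in $\PSPACE$.
\end{theorem}

\begin{proof}
The verifier applies the reduction of Theorem~\ref{thm:hard}, and computes the code and the formulas $\Phi_W$, in classical polynomial time. It then follows Definition~\ref{def:v3} or Definition~\ref{def:v5}. All messages have polynomial length. A spot check queries one qubit and one bit, and a clause check queries three bits. Completeness and soundness follow from Theorems~\ref{thm:three} and~\ref{thm:five}, with $\eps_0$ the smaller of the two constants.

\medskip\noindent\textbf{Two queries.}
We use the gadget of Garey, Johnson and Stockmeyer~\cite{GJS76}. For each clause $l_1\vee l_2\vee l_3$ of $\Phi_W$, the prover supplies a new bit $r$. After choosing a clause, the verifier checks a uniformly random one of the ten constraints
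\[
l_1,\quad l_2,\quad l_3,\quad r,\quad\bar l_1\vee\bar l_2,\quad\bar l_1\vee\bar l_3,\quad\bar l_2\vee\bar l_3,\quad l_1\vee\bar r,\quad l_2\vee\bar r,\quad l_3\vee\bar r .
\]
The best choice of $r$ satisfies exactly seven of them if the clause holds, and six if it does not. So the honest prover is accepted with probability $17/20$. Suppose a prover, with the new bits discarded, fails the original spot check with probability $\alpha$ and the original clause check with probability $\beta$. Then he is accepted with probability at most
\[
\frac{1-\alpha}2+\frac12\cdot\frac{7-\beta}{10}\le\frac{17}{20}-\frac1{10}\cdot\frac{\alpha+\beta}2 .
\]
On a no-instance $(\alpha+\beta)/2\ge\eps_0$, which proves (a).

\medskip\noindent\textbf{Error reduction and the converse.}
A qIOP is a quantum interactive proof with a polynomial-time verifier. So both (b) and the converse follow from Theorem~\ref{thm:qip}.

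\medskip\noindent\textbf{Efficiency of the prover.}
For a problem in $\QMA$, Theorem~\ref{thm:hard} gives a solution with $f=0$ and with $\phi$ efficiently preparable. The state~\eqref{eq:honest} is then an EPR pair together with $\mathcal I\,\Enc\,\phi$. Both encodings need only ancillas, Hadamard gates and CNOT gates. The remaining work consists of single-qubit measurements, linear algebra over $\F_2$, and computing $\pi$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:qma1} is used only to have perfect completeness and an efficient prover at the same time. One can instead start from any $\QMA$ verifier over the same gates, amplified to completeness $1-2^{-n}$ and soundness $1/4$. The state of Lemma~\ref{lem:qma} then satisfies the $X$ constraints exactly, and the $Z$ constraint except with probability $2^{-n}$. Protocols (i) and (ii) then have completeness $1-\poly(n)2^{-n}$.
\end{remark}

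\subsection{Optimality}

\begin{proposition}\label{prop:lower}
Suppose a problem has a public-coin qIOP.
\begin{enumerate}
\item[(a)] If the qIOP has three messages and one query, then the problem is in $\BPP$.
\item[(b)] Suppose the verifier measures at most one qubit. If there are at most two messages, or if there are three and the verifier sends no coin, then the problem is in $\AM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Regard bits as qubits that are only measured in the $Z$ basis. Let $r$ be the coins that the verifier sends. The acceptance probability has the form
\[
\alpha_0+\sum_j\big(\alpha_j\ev{X_j}+\beta_j\ev{Z_j}\big)+\E_r\sum_i\big(\alpha_{r,i}\ev{X_i}_r+\beta_{r,i}\ev{Z_i}_r\big).
\]
Here $j$ ranges over the qubits of the first message, $i$ ranges over those of the last, and $\ev\cdot_r$ refers to the reply to $r$. Each coefficient is the expectation, over the verifier's coins, of a bounded quantity computable in polynomial time. Product states maximize all terms at once. So the maximum acceptance probability is
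\[
\alpha_0+\sum_j\sqrt{\alpha_j^2+\beta_j^2}+\E_r\sum_i\sqrt{\alpha_{r,i}^2+\beta_{r,i}^2}.
\]
There are polynomially many terms, so this can be estimated to any constant accuracy by sampling.

(b) If the verifier sends no coin, the prover knows in advance which qubits will be handed back, and can merge his two messages into one. If there are at most two messages, the verifier has no qubits to hand back. In either case the protocol consists of public coins followed by a single message from the prover. By convexity, we may assume that the classical part of this message is a function of the coins. The acceptance probability then depends on the quantum part only through its one-qubit reduced states, and any list of such states is realized by a product state. So a classical prover can send their Bloch vectors, to sufficient precision, and a classical verifier can simulate the measurement. This is an Arthur--Merlin game with a constant number of rounds, so the problem is in $\AM$~\cite{BM88}.
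\end{proof}

In particular, none of the restricted protocols in Proposition~\ref{prop:lower} exists even for all of $\QMA$, unless $\QMA\subseteq\AM$.

\end{document}
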